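\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\VV{\mathcal{V}}
\def\ba{\boldsymbol{\alpha}}
\def\bb{\boldsymbol{\beta}}
\def\norm#1{\|#1\|}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Polynomial Values in Generalized Arithmetic Progressions]{Polynomial Values in Generalized Arithmetic Progressions:\\ the Size of the Power Saving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11J54, 11L15}

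\begin{abstract}
Let $A\subseteq[-N,N]$ be a symmetric generalized arithmetic progression, of dimension at most a small power of $\log N$, containing no nonzero value of an intersective polynomial $h$ of degree $\ell$. We prove that $|A|\ll N^{1-c/\ell^2}$ if $h$ has a bounded number of terms after a rational shift. We also construct two-dimensional examples of size $N^{1-1/\ell^2}$, so this saving has the optimal order. For arbitrary $h$ of degree at least $4$ we obtain the full saving supplied by the inequalities of Weyl and Vinogradov. For quadratics without an integer root, the exact exponent in dimension two is $3/4$.
\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

If a progression $\{xd:|x|\leq L\}\subseteq[-N,N]$ contains no nonzero $\ell$-th power, then $L<d^{\ell-1}$, so it has $O(N^{1-1/\ell})$ elements. Croot, Lyall and Rice \cite{CLR} asked what becomes of this observation in higher dimensions and for other polynomials.

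\begin{definition}
A \textit{symmetric generalized arithmetic progression (GAP)} of dimension $k$ is a set
$$A=\{x_1d_1+\cdots+x_kd_k:\ x_i\in\Z,\ |x_i|\leq L_i\},\qquad d_i,L_i\in\N.$$
The sums need not be distinct. We say that $A$ \textit{avoids} $h\in\Z[x]$ if $A\cap h(\Z)\subseteq\{0\}$.
\end{definition}

\begin{definition}
We call $h\in\Z[x]$ \textit{intersective} if it has a root modulo every positive integer.
\end{definition}

In dimension one, the exponent $1-1/\ell$ is valid for every intersective polynomial of degree $\ell$. A random model predicts the same exponent in every fixed dimension, and the search for larger examples is posed as a problem in \cite{CLR}. The prediction is false, and in the following model case we can determine the truth.

\begin{theorem}\label{model}
Let $h$ be an intersective quadratic. If a symmetric GAP $A\subseteq[-N,N]$ of dimension $2$ avoids $h$, then
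$$|A|\ll N^{3/4+\epsilon}.$$
If $h$ has no integer root, as with $h(x)=(2x+1)(3x+1)$, then for all large $N$ there is such a GAP with $|A|\gg N^{3/4}$.
\end{theorem}

\noindent\textit{Notational Remark.} Throughout, $\ell\geq2$, and $\epsilon>0$ is arbitrary. Implied constants may depend on $h$, on $\epsilon$ and on other fixed parameters, but never on $A$, $k$ or $N$. We write $\LL=\log N$, and we call a quantity \textit{negligible} if it is $O(N^{-C})$ for every $C$.

\subsection{Main Results}

\subsubsection{Intersective polynomials}
Put $K_\ell=\max\big\{2\ell,\ \min\{2^{\ell-1},\ell(\ell-1)\}\big\}$.

\begin{theorem}\label{main1}
Let $h$ be intersective of degree $\ell$. There is $c=c(\ell,\epsilon)>0$ such that every symmetric GAP $A\subseteq[-N,N]$ of dimension $k\leq(\log N)^c$ which avoids $h$ satisfies
$$|A|\ll N^{1-1/(\ell K_\ell)+\epsilon}.$$
For $h(x)=x^2$ the bound improves to $N^{6/7+\epsilon}$.
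\end{theorem}

\noindent The exponents for $\ell=2,3,4,5$ are $7/8$, $17/18$, $31/32$ and $79/80$, and for $\ell\geq6$ the saving is $1/(\ell^2(\ell-1))$. No saving greater than $1/\ell^2$ is possible.

\begin{theorem}\label{lower}
The polynomial $h(x)=(\ell+1)(\ell x+1)^\ell-(\ell x+1)$ is intersective. For all large $N$, it is avoided by a symmetric GAP $A\subseteq[-N,N]$ of dimension $2$ with
$$|A|\gg N^{1-1/\ell^2}.$$
\end{theorem}

\subsubsection{Sparse polynomials}
We reach the order of magnitude $\ell^{-2}$ for a class which contains both the perfect powers and the polynomials of Theorem \ref{lower}.

\begin{definition}
We call $h$ \textit{$t$-sparse} if $h(x+r)$ has at most $t$ nonconstant terms for some $r\in\Q$.
\end{definition}

\begin{theorem}\label{main2}
For each $t$ there is $c_t>0$ with the following property. Let $h$ be intersective and $t$-sparse of degree $\ell$, and let $c=c(\ell,t)>0$ be sufficiently small. Then every symmetric GAP $A\subseteq[-N,N]$ of dimension $k\leq(\log N)^c$ which avoids $h$ satisfies
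$$|A|\ll N^{1-c_t/\ell^2}.$$
\end{theorem}

\noindent Thus, for fixed $t\geq2$ and $k\geq2$, the best saving valid for all $t$-sparse intersective polynomials of degree $\ell$ lies between $c_t/\ell^2$ and $1/\ell^2$.

\subsection{Earlier Bounds and Difference Sets}
The result that we improve is the following.

\begin{thmA}[Theorem 2 in \cite{CLR}]
If $h$ is intersective of degree $\ell$ and is avoided by a symmetric GAP $A\subseteq[-N,N]$ of dimension $k$, then
$$|A|\ll N^{1-(\ell(2^{\ell+2}+1)^{k-1})^{-1}}(6k)^{2k}\log N.$$
\end{thmA}

\noindent This is trivial for $k\geq\log\log N$, so Theorem \ref{main1} supersedes it for all $k\geq2$. For squares and proper two-dimensional GAPs, Dietmann and Elsholtz \cite{DE} obtained the exponent $20/27$. By Theorem \ref{model}, their bound does not extend to all intersective quadratics. A recent preprint, which we do not use, gives a power saving for general difference sets.

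\begin{thmB}[\cite{OAI}]
For each $\ell$ there is $\delta_\ell>0$ such that, if $h$ is intersective of degree $\ell$ and $S\subseteq\{1,\dots,N\}$ satisfies $(S-S)\cap h(\Z)\subseteq\{0\}$, then $|S|\ll N^{1-\delta_\ell}$.
\end{thmB}

\noindent A symmetric GAP has the form $S-S$ with $|S|\geq2^{-k}|A|$, so Theorem B gives $|A|\ll2^kN^{1-\delta_\ell}$. The existence of an exponent independent of $k$ is therefore known, and in a wider range of $k$ than ours. Our concern is the size of that exponent. In the other direction, Theorem \ref{lower} shows that $\delta_\ell\leq1/\ell^2$.

\subsection{Diophantine Approximation and the Method}
The closest explicit results concern Bohr sets. Improving on Schmidt \cite{Schmidt}, Maynard \cite{May} proved the next theorem with an unspecified exponent, and Lau \cite{Lau} supplied the one stated. Here $\norm{\cdot}$ is the distance to the nearest integer.

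\begin{thmC}[\cite{May}, \cite{Lau}]
Let $f_1,\dots,f_k\in\R[x]$ have degree at most $\ell$ and vanish at $0$, and let $X$ be large in terms of $k,\ell,\epsilon$. If $0<\epsilon_i\leq1/100$ and $\prod\epsilon_i\geq X^{-1/((10.5+\epsilon)\ell(\ell-1))}$, then some positive integer $n<X$ has $\norm{f_i(n)}\leq\epsilon_i$ for all $i$.
\end{thmC}

\noindent With $X=N^{1/\ell}$, this corresponds to a saving of $1/(10.5\ell^2(\ell-1))$, for fixed $k$ and polynomials with an integer root. For squares that is $1/42$, against $1/7$ in Theorem \ref{main1}.

We borrow several ideas. Passing to a hyperplane when there is a short dual vector is due to Schmidt, and Gaussian weights were used for this purpose by Green and Tao \cite{GT}. Maynard observed that fractions with many different denominators have too many sums to fit inside a small progression. Lemma \ref{farey} is a nearly lossless form of that observation. The auxiliary polynomials are Lucier's \cite{Lucier}, and the removal of critical points by a sieve is due to Rice \cite{Rice}.

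For Theorem \ref{main2} we use Vinogradov's bilinear method with Karatsuba's products of primes. The usual iteration, developed for sparse polynomials by Wooley \cite{Wooley}, loses a factor $\log\ell$. For a single monomial this factor has recently been removed, by Chow and Dietmann \cite{CD} in Waring's problem and by Davidson \cite[Section 11]{Dav} in pointwise estimates. Lemma \ref{bilinear} is an analog for several monomials, prompted by those results, and we claim no novelty for its monomial case. Our proof combines the Hal\'asz--Montgomery inequality with Postnikov's method for prime power moduli.

\section{Preliminaries}

Since $A=-A$, we always assume that $h$ has positive leading coefficient.

\subsection{Fourier Analysis and Gaussian Measures}
Let $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. For summable $f$ on $\Z$, let $\widehat f(\theta)=\sum_xf(x)e(x\theta)$. For a discrete set $S$ in a Euclidean space, let $\rho_s(S)=\sum_{z\in S}e^{-\pi|z|^2/s^2}$ and $\rho=\rho_1$. If $\Gamma$ is a lattice of rank at most $k$, $y$ is any vector, and $s\geq1$, then
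\begin{equation}\label{rho}
e^{-\pi|y|^2/s^2}\rho_s(\Gamma)\leq\rho_s(\Gamma+y)\leq\rho_s(\Gamma)\leq s^k\rho(\Gamma).
\end{equation}
The first inequality follows by pairing $z$ with $-z$, and the others by Poisson summation. Taking $s=\sqrt2$ gives
\begin{equation}\label{tail}
\rho(\{z\in\Gamma+y:|z|\geq\LL\})\leq2^{k/2}e^{-\pi\LL^2/2}\rho(\Gamma),
\end{equation}
and the factor in front of $\rho(\Gamma)$ is negligible for $k\leq\LL$. We also need the inequality of Regev and Stephens-Davidowitz \cite{RSD}:
\begin{equation}\label{rsd}
\rho(\Gamma+y)^2\rho(\Gamma+y')^2\leq\rho(\Gamma)^2\rho(\Gamma+y+y')\rho(\Gamma+y-y').
\end{equation}

\begin{definition}
Let $\Lambda$ be a lattice and let $\psi$ belong to its dual $\Lambda^*$. The probability measure
$$\mu(x)=\rho(\{z\in\Lambda:\psi(z)=x\})/\rho(\Lambda)$$
on $\Z$ is a \textit{Gaussian measure of width} $|\psi|$. We attach to it, or to any positive multiple of it, the quantities
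$$g(q)=q\mu(q\Z)=\sum_{a\bmod q}\widehat\mu(a/q),\qquad g^*(q)=\sum_{\substack{a\bmod q\\(a,q)=1}}\widehat\mu(a/q).$$
\end{definition}

\noindent By Poisson summation,
\begin{equation}\label{dual}
\widehat\mu(\theta)=\rho(\Lambda^*+\theta\psi)/\rho(\Lambda^*).
\end{equation}

\begin{lemma}\label{gauss}
Let $\mu$ be a Gaussian measure of width at most $M$.
\begin{enumerate}[(i)]
\item $\widehat\mu(\theta)\geq e^{-\pi M^2\theta^2}$ and $\widehat\mu(\theta+\theta')+\widehat\mu(\theta-\theta')\geq2\widehat\mu(\theta)\widehat\mu(\theta')$.
\item $1\leq g(q)\leq\mu(0)(M+q)$.
\item For $b\in\N$, the measure $\mu_b(x)=\mu(bx)/\mu(b\Z)$ is Gaussian of width at most $M/b$. The quantities $g_b,g_b^*$ attached to it satisfy $g(bq)=g(b)g_b(q)$ and $g^*(bq)\leq g(b)g_b^*(q)$.
\item $g(q)g(q')\leq g((q,q'))\,g([q,q'])$.
\item $\sum_{q\leq Z}g^*(q)\ll\mu(0)(M+Z^2)$ for $Z\geq1$.
\end{enumerate}
\end{lemma}

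\begin{proof}
Part (i) follows from (\ref{dual}), (\ref{rho}) and (\ref{rsd}). A nonempty fiber $\{\psi=x\}$ is a translate of $\ker\psi$ at distance $|x|/|\psi|$ from its span. Hence $\mu(x)\leq\mu(0)e^{-\pi x^2/M^2}$ by (\ref{rho}), and summing over $q\Z$ gives the upper bound in (ii). The lower bound holds since $\widehat\mu\geq0$.

The measure $\mu_b$ comes from the sublattice $\{z:b\mid\psi(z)\}$ and the functional $\psi/b$. It satisfies $g(b)\widehat{\mu_b}(\theta)=\sum_{b\theta'=\theta}\widehat\mu(\theta')$, which gives (iii). For coprime $q,q'$, part (iv) follows by summing (i) over $\theta=a/q$ and $\theta'=a'/q'$. In general we apply this case to $\mu_{(q,q')}$.

Finally, the intervals of length $1/(M+Z^2)$ centered at the fractions with denominator at most $Z$ are disjoint. By (i), the mean of $\widehat\mu$ on the interval around $a/q$ is $\gg\widehat\mu(a/q)$. Since $\int_\T\widehat\mu=\mu(0)$, we obtain (v).
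\end{proof}

\subsection{Exponential Sum Estimates}
The next lemma consists of Weyl's inequality and a consequence of the main conjecture in Vinogradov's mean value theorem, proved by Wooley for degree $3$ and by Bourgain, Demeter and Guth in general.

\begin{lemma}[Theorems 4 and 5 in \cite{Bou}]\label{weyl}
Let $P\in\R[x]$ have degree at most $D$, and let $2\leq j\leq D$. If the coefficient of $x^j$ is within $q^{-2}$ of a reduced fraction $a/q$, then
\begin{equation}\label{W}
\sum_{m\leq Y}e(P(m))\ll_{D,\epsilon}Y^{1+\epsilon}\big(q^{-1}+Y^{-1}+qY^{-j}\big)^{1/K}
\end{equation}
with $K=D(D-1)$. If $j=D$, then one may also take $K=2^{D-1}$.
\end{lemma}

\noindent We call $K$ a \textit{Weyl exponent} if (\ref{W}) holds with $j=D=\ell$. It is conjectured that $\ell$ is a Weyl exponent (see \cite[Chapter 3]{Mont}). For $P\in\Z[x]$, let $\cont P$ be the greatest common divisor of the nonconstant coefficients.

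\begin{lemma}[Hua, Weil; see Chapter 7 of \cite{Vau} and Chapter 11 of \cite{IK}]\label{hua}
If $P\in\Z[x]$ has degree at most $\ell$ and $q$ is a prime power, then
$$\frac1q\sum_{m\bmod q}e(P(m)/q)\ll_\ell\Big(\frac{(q,\cont P)}{q}\Big)^{1/\ell}.$$
If $q$ is a prime not dividing $\cont P$, then the left side is $\ll_\ell q^{-1/2}$. The first bound holds for all $q$ with an extra factor $q^\epsilon$.
\end{lemma}

\subsection{Auxiliary Polynomials}
Let $h$ be intersective. For each prime $p$ fix a root $z_p$ of $h$ in the $p$-adic integers, of multiplicity $m_p$. Let $\lambda$ be the completely multiplicative function with $\lambda(p)=p^{m_p}$, so that $d\mid\lambda(d)\mid d^\ell$. Let $r_d\in(-d,0]$ satisfy $r_d\equiv z_p\pmod{p^j}$ whenever $p^j\mid d$, and put
$$h_d(x)=h(r_d+dx)/\lambda(d)\in\Z[x].$$
Its leading coefficient is $b_d=b_1d^\ell/\lambda(d)\ll d^{\ell-1}$, and its other coefficients are $O(b_d)$. By \cite[Lemma 28]{Lucier}, $\cont h_d\ll1$ uniformly in $d$.

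Given $W\in\N$, we factor each $q\in\N$ as $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ coprime to $W$.

\begin{lemma}\label{sieve}
Let $d,W\in\N$ with $W\leq N$. There is a function $\sigma\geq0$ on $\Z$, of period $W'\ll W$, with the following properties.
\begin{enumerate}[(i)]
\item $\sigma(m)=\sum_\xi c_\xi e(\xi m)$ with $\sum_\xi|c_\xi|\leq N^{o(1)}$.
\item Let $(a,q)=1$, and let $v$ be squarefree and coprime to $W$. The mean of $\sigma(m)e(ah_d(m)/q)$ on any residue class modulo $v$ is $\ll q^\epsilon(q,v)q_1^{-1/2}q_2^{-1/\ell}$, and it equals $1$ if $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The greatest common divisor of the values of $h_d'$ is bounded, because $\cont h_d$ is. For $p\mid W$, let $p^u$ be the least power of $p$ not dividing it. Let $\sigma_p$ be the indicator of the condition $p^u\nmid h_d'(m)$, normalized to have mean $1$. This condition removes $O(1)$ classes modulo $p^u$, and not all of them. So $\sigma_p$ is bounded, as is the sum of the moduli of its Fourier coefficients. Hence $\sigma=\prod_{p\mid W}\sigma_p$ has period $O(W)$ and satisfies (i).

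By the Chinese remainder theorem, the mean in (ii) is a product of one factor for each $p^j\,\|\,q$. If $p\nmid vW$, the factor is $O(p^{-j/\ell})$ by Lemma \ref{hua}. If $p\mid v$, it is $O(p^{1-j/\ell})$, since $\cont h_d(m_0+px)$ divides $p^\ell\cont h_d$. If $p\mid W$ and $j\geq2u$, then the factor vanishes, as we see by replacing $m$ with $m+p^{j-u}y$ and averaging over $y$. If $p\mid W$ and $j<2u$, then either $p^j\ll1$ or $j=1$, and the factor is $O(p^{-j/2})$ by Lemma \ref{hua}.
\end{proof}

\section{Intersective Polynomials}

\subsection{The Model Case}
We begin with the constructions. Modulo a suitable power, a GAP can detect a linear factor of $h$, and that factor need not be intersective.

\begin{proof}[Proof of Theorem \ref{lower}]
Write $h=u\big((\ell+1)u^{\ell-1}-1\big)$ with $u=\ell x+1$. The first factor has a $p$-adic root for $p\nmid\ell$. The second factor is $\ell$ times an integer polynomial congruent to $1-x$ modulo $\ell$, so it has a $p$-adic root for $p\mid\ell$ by Hensel's lemma. Thus $h$ is intersective.

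Let $q$ be the least power of $\ell+1$ with $q^\ell\geq2N^{1/\ell}$, and let
$$A=\big\{x_1\ell q+x_2q^\ell:\ |x_1|\leq q^{\ell-1}/(3\ell),\ |x_2|\leq N/(2q^\ell)\big\}\subseteq[-N,N].$$
These sums are distinct, so $|A|\gg N/q\gg N^{1-1/\ell^2}$. Suppose that $h(n)=x_1\ell q+x_2q^\ell\in A$, and put $u=\ell n+1$. Then $|u|^\ell\leq|h(n)|\leq N$, so $|u|\leq q^\ell/2$. The second factor of $h(n)$ is coprime to $q$, so $q\mid u$ and $h(n)\equiv-u\pmod{q^\ell}$. Hence $u+x_1\ell q$ is a multiple of $q^\ell$ of absolute value less than $q^\ell$, so it vanishes. This contradicts $u\equiv1\pmod\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Suppose first that $h$ has no integer root. Its discriminant is a square modulo every prime, hence a square. So $h=C(a_1x+c_1)(a_2x+c_2)$ with $C\in\N$, $a_i\geq2$ and $(a_i,c_i)=1$. Since $C(a_1x+c_1)^2$ is not intersective, $\Delta=a_1c_2-a_2c_1$ is nonzero. Take a prime $p\asymp N^{1/4}$ so large that $|h(n)|\leq N$ implies $|a_in+c_i|\leq p^2/2$ for $i=1,2$. Let
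\begin{equation}\label{example}
A=\big\{C\Delta(x_1p+x_2p^2):\ |x_1|\leq p/(3a_1a_2),\ |x_2|\leq N/(2C|\Delta|p^2)\big\},
\end{equation}
so that $|A|\gg N^{3/4}$. If $h(n)\in A$, then $p$ divides one of the numbers $u_i=a_in+c_i$, say $u_1$. From $a_1u_2=a_2u_1+\Delta$ we get $\Delta u_1\equiv a_1u_1u_2\equiv\Delta a_1x_1p\pmod{p^2}$. This forces $u_1=a_1x_1p$, contradicting $(a_1,c_1)=1$.

For the upper bound we follow Heilbronn's method. Write $A=\{q(x_1d_1+x_2d_2):|x_i|\leq L_i\}$ with $(d_1,d_2)=1$ and $L_1d_1\leq L_2d_2$. We may replace $N$ by $qL_2d_2$, so that $A\subseteq[-2N,2N]$, and assume that $N$ is large. Every $D\in\N$ divides a nonzero value of $h$ of size $O(D^2)$. Therefore $L_i\ll qd_i$, which gives
\begin{equation}\label{onedim}
L_1\ll N^{1/2},\qquad qd_2\gg N^{1/2}.
\end{equation}
Let $J=\lceil d_2/L_1\rceil$. Then $|A|\ll\min\{L_1L_2,N/q\}\ll N/(qJ)$. It suffices to show that $(qJ)^2\gg N^{1/2-\epsilon}$, and we may assume $qJ\leq N^{1/4}$.

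Choose a root $r\ll q$ of $h$ modulo $q$ exceeding the real roots of $h$, and put $P(m)=h(r+qm)/q$. For some integer $Y\asymp N^{1/2}/q$ we have $0<P(m)\leq L_2d_2/2$ whenever $1\leq m\leq Y$. Let $\alpha=\overline{d_1}/d_2$, where $d_1\overline{d_1}\equiv1\pmod{d_2}$. If $\norm{\alpha P(m)}\leq1/(2J)$ for such an $m$, then $P(m)=x_1d_1+x_2d_2$ with $|x_1|\leq L_1/2$ and $|x_2|\leq L_2$. This is impossible, as $A$ avoids $h$. By \cite[Theorem 2.2]{Baker}, it follows that
$$\sum_{j\leq2J}\Big|\sum_{m\leq Y}e(j\alpha P(m))\Big|\geq Y/6.$$
The denominator $v$ of $2b_1q\alpha$ satisfies $d_2/q\ll v\leq d_2$. Cauchy--Schwarz, Weyl differencing and the divisor bound give
$$Y^2/J\ll JY+\sum_{j\leq2J}\sum_{u\leq Y}\min\{Y,\norm{2b_1q\alpha ju}^{-1}\}\ll N^\epsilon\big(JY^2/v+JY+v\big).$$
Up to a factor $N^\epsilon$, we thus have $J^2\gg v$, or $J^2\gg Y$, or $Jv\gg Y^2$. In the first case $(qJ)^2\gg qd_2\gg N^{1/2}$, and in the second $qJ^2\gg N^{1/2}$. In the third case $qJ\gg L_2$, and we multiply this by $qJ\geq N/(L_1L_2)$ and use (\ref{onedim}).
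\end{proof}

\subsection{The General Case}
In view of Lemma \ref{weyl}, Theorem \ref{main1} is contained in the following statement.

\begin{theorem}\label{M1}
Let $h$ be intersective of degree $\ell$ and let $K$ be a Weyl exponent. Suppose that $0<\tau<1/(\ell\max\{K,2\ell\})$, or that $h(x)=x^2$ and $0<\tau<1/7$. There is $c=c(\ell,K,\tau)>0$ such that every symmetric GAP $A\subseteq[-N,N]$ of dimension $k\leq\LL^c$ which avoids $h$ has $|A|\ll N^{1-\tau}$.
\end{theorem}

From now on $0<\tau<1/(4\ell-1)$ is fixed, $\eta>0$ is sufficiently small, and $N$ is large in terms of all fixed parameters and implied constants. We put
$$\kappa=\frac12-\eta,\qquad\gamma=\frac1\ell-\eta,\qquad c=\frac{\eta^2}{2000},\qquad B=\exp(\LL^{1-2c}).$$
In particular we may assume that
\begin{equation}\label{params}
4/\gamma-1\leq1/\tau,\qquad\kappa/\tau\geq3\ell/2.
\end{equation}
Our key lemma says that a large GAP, suitably rescaled, meets the support of every function whose Fourier transform has the shape predicted by the circle method.

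\begin{lemma}\label{key}
Let $A\subseteq[-N,N]$ be a symmetric GAP of dimension $k\leq\LL^c$ with $|A|\geq N^{1-\tau+\eta}$. There are $d,W\in\N$ and real $M,H\geq1$, with $W=1$ if $\ell=2$, such that $X=(M\lambda(d))^{1/\ell}$ satisfies
\begin{equation}\label{sizes}
N^{1/2}\leq X^\ell\leq N,\qquad d^\kappa H\leq X^{\ell\tau},\qquad W\leq H^{1/\gamma},
\end{equation}
and such that the following holds. Let $\omega(x)=\exp(-\pi\LL^2(x/M-1)^2)$ and $1\leq Q\leq\sqrt M$. Suppose that $f$ is finitely supported on $\Z$ and that, for all $\theta$,
\begin{equation}\label{shape}
\widehat f(\theta)=\sum_{q\leq Q}\sum_{\substack{a\bmod q\\(a,q)=1}}G(a/q)\,\widehat\omega(\theta-a/q)+O\Big(\frac{M}{HN^\eta}\Big),
\end{equation}
where $G(0)=1$ and $G(a/q)\ll\LL^{O(1)}q^{\eta/2}q_1^{-1/2}q_2^{-1/\ell}$. Then $\lambda(d)x\in A$ for some $x$ with $f(x)\neq0$.
\end{lemma}

\noindent Note that by Poisson summation
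\begin{equation}\label{omega}
\widehat\omega(\beta)=\frac M\LL\sum_{n\in\Z}e(M(\beta+n))\,e^{-\pi M^2(\beta+n)^2/\LL^2},
\end{equation}
which is negligible for $\norm\beta\geq\LL^2/M$.

\subsubsection{Proof of Theorem \ref{M1}}\label{pfM1}
Take $K=2$ if $h(x)=x^2$. As the range of $\tau$ is open, it suffices to show that a GAP as in Lemma \ref{key} does not avoid $h$. Let $d,W,M,H,X$ be given by that lemma, and put $Y=(M/b_d)^{1/\ell}\asymp X/d$. We claim that
\begin{equation}\label{room}
b_dH^K+b_dWH^\ell\ll YN^{-\delta}
\end{equation}
for some $\delta>0$ independent of $\eta$. Indeed $b_d/Y\ll d^\ell/X$, and both $d^\ell H^K$ and $d^\ell WH^\ell$ are at most $(d^\kappa H)^{K'}$, where $K'=\max\{K,\ell/\kappa,\ell+1/\gamma\}$. Since $K'\to\max\{K,2\ell\}$ as $\eta\to0$, the claim follows from (\ref{sizes}). If $h(x)=x^2$ and $\tau<1/7$, we use instead $b_d=W=1$ and $dH^2\leq X^{2\tau/\kappa}\leq X^{2/3}$.

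Fix a smooth $\chi\geq0$, supported in $[1/2,2]$ and equal to $1$ on $[3/4,3/2]$, and let
$$\Omega(y)=\chi(y/Y)h_d'(y)\omega(h_d(y)),\qquad I_\beta(\xi)=\int_\R\Omega(y)e(\beta h_d(y)+\xi y)\,dy.$$
The coefficients of $h_d(Yy)/M-y^\ell$ are $O(1/Y)$. Hence $h_d>0$ on the support of $\Omega$, and $\Omega^{(j)}\ll_j(M/Y)(\LL/Y)^j$. Integration by parts and the second derivative test give
\begin{equation}\label{Ibound}
I_\beta(\xi)\ll_jM\Big(\frac{\LL+M|\beta|}{Y|\xi|}\Big)^j,\qquad I_\beta(\xi)\ll\frac{\LL M}{(1+M|\beta|)^{1/2}}.
\end{equation}
The substitution $x=h_d(y)$ shows that $I_\beta(0)-\widehat\omega(\beta)$ is negligible for $|\beta|\leq1/2$. Therefore, if a function $u\ll N$ has period $P$ and mean $\overline u$, Poisson summation yields
\begin{equation}\label{poisson}
\sum_mu(m)\Omega(m)e(\beta h_d(m))=\overline u\,\widehat\omega(\beta)+\text{negligible},\qquad\text{provided }P(1+M|\beta|)\leq YN^{-\eta}.
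\end{equation}

With $\sigma$ and $W'$ as in Lemma \ref{sieve}, let
$$f(x)=\sum_{h_d(m)=x}\sigma(m)\Omega(m),\qquad Q=YN^{-2\eta}/W',$$
and let $G(a/q)$ be the mean of $\sigma(m)e(ah_d(m)/q)$. By Lemma \ref{sieve}, $G$ is as required in Lemma \ref{key}. If $f(x)\neq0$, then $\lambda(d)x$ is a nonzero value of $h$. So we need only prove (\ref{shape}).

For reduced $a/q$ with $q\leq Q$, define the major arc $\{a/q+\beta:qM|\beta|\leq Q\LL^2\}$. These arcs are disjoint because $2Q^2\LL^2<M$, and each term of the sum in (\ref{shape}) is negligible outside its own arc. Thus (\ref{poisson}), with $P=qW'$, proves (\ref{shape}) on the major arcs. Every other $\theta$ satisfies
$$\hgt(\theta):=\min_{q\in\N}\big(q+M\norm{q\theta}\big)>Q,$$
and we must show that $\widehat f(\theta)\ll M/(HN^\eta)$ there. By Lemma \ref{sieve}(i), we lose only a factor $N^{o(1)}$ if we instead bound
$$T=\sum_m\Omega(m)e(\theta h_d(m)+\xi m)$$
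uniformly in $\xi$. Let $Z=YN^{-\eta}$.

Suppose that $\hgt(\theta)>Z$. Dirichlet's theorem gives a reduced $a/q$ with $q\leq2M/Z$ and $|qb_d\theta-a|\leq Z/(2M)$, and necessarily $qb_d>Z/2$. By (\ref{W}) and partial summation, $T\ll MN^{o(1)}(b_d/Z)^{1/K}$.

Suppose that $Q<\hgt(\theta)\leq Z$. Write $\theta=a/q+\beta$ with $(a,q)=1$ and $\hgt(\theta)=q(1+M|\beta|)$. By Poisson summation,
$$T=\sum_{j\in\Z}I_\beta(\xi-j/q)\cdot\frac1q\sum_{m\bmod q}e\Big(\frac{ah_d(m)+jm}{q}\Big).$$
By (\ref{Ibound}), all but one value of $j$ contribute a negligible total. The polynomial $ah_d(x)+jx$ has leading coefficient $ab_d$, so Lemma \ref{hua} and (\ref{Ibound}) give
$$T\ll MN^{o(1)}(b_d/q)^{1/\ell}(1+M|\beta|)^{-1/2}\ll MN^{o(1)}(b_d/Q)^{1/\ell}.$$
In both cases (\ref{room}) gives $T\ll M/(HN^{2\eta})$ once $\eta$ is small enough. \qed

\subsubsection{Counting fractions}
To prove Lemma \ref{key}, we need to know that a bound for each denominator separately implies nearly the same bound for all denominators of a given size together.

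\begin{lemma}\label{farey}
Let $\nu$ be a positive multiple of a Gaussian measure of width at most $M\leq N$, with attached quantities $g,g^*$. Suppose that $M\nu(0)\leq H$ and $1\leq H^{4/\gamma-1}\leq M$. Let $w$ be completely multiplicative with $w(q)\geq q^\gamma$, and suppose that $g(q)\leq w(q)$ for $q\leq\sqrt M$. Then, for $\sqrt B\leq Z\leq\sqrt M$,
$$\sum_{Z/2<q\leq Z}\frac{g^*(q)}{w(q)}\ll Z^{\eta/4}.$$
\end{lemma}

\begin{proof}
Let $\zeta=\eta/8$. Put $u(q)=g^*(q)/w(q)$ for $Z/2<q\leq Z$ and $u(q)=0$ otherwise. Let $\Sigma_b=\sum_nu(bn)$, and choose $b\leq Z$ to maximize $b^\zeta\Sigma_b$. Then $\Sigma_1\leq Z^\zeta\Sigma_b$, so it suffices to show that $\Sigma_b\ll Z^\zeta$.

Let $E=Z/b$ and $\vartheta=g(b)/w(b)\leq1$. If $E<2$, then $\Sigma_b=u(b)\leq1$, so assume $E\geq2$. Define $v(n)=\vartheta^{-1}(E/2)^\gamma u(bn)$ and $U=\sum_nv(n)$. By Lemma \ref{gauss}(iii) and the choice of $b$,
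\begin{equation}\label{spread}
v(n)\leq g_b^*(n),\qquad\sum_{n:\,m\mid n}v(n)\leq m^{-\zeta}U\quad(m\in\N).
\end{equation}

Let $r\geq1$ be least such that $P=bE^r$ satisfies $P^\gamma\geq H$. If $r=1$, then $P^2\leq M$. If $r>1$, then $P\leq(bE^{r-1})^2\leq H^{2/\gamma}$, and so $HP^{2-\gamma}\leq M$. In either case $P\leq N$ and $H(1+P^2/M)\leq2P^\gamma$. Put $S_i=\sum_{q\leq E^i}g_b^*(q)$, so that $S_0=1$. Since $\nu_b(0)=b\nu(0)/g(b)$, Lemma \ref{gauss}(v) gives
\begin{equation}\label{Sr}
S_r\ll\frac{H}{g(b)}\Big(1+\frac{P^2}{M}\Big)\ll\vartheta^{-1}E^{\gamma r}.
\end{equation}

We next bound $S_r$ from below. Let $\Delta$ be the largest number of divisors $m\leq Z$ of any positive integer $s\leq N$. Such an $s$ has $O(\LL)$ prime factors and $Z\geq\sqrt B$, so
$$\Delta\leq Z^{3c}\max_{s\leq N}\prod_{p\mid s}(1-p^{-3c})^{-1}\leq Z^{3c}\exp\big(O(\LL^{1-3c})\big)\ll Z^{4c}.$$
Let $T=(2\Delta)^{1/\zeta}$, so that $T^6\ll Z^\zeta$. Fix $i<r$ and a fraction $\theta\in\T$ with denominator $s\leq E^i$. By (\ref{spread}), $\sum_nv(n)(n,s)^\zeta\leq\Delta U$. Hence the $n$ with $(n,s)\leq T$ carry at least half of the weight $U$. By (\ref{spread}), Lemma \ref{gauss}(i) and the symmetry $a\mapsto-a$,
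$$\frac U2\,\widehat{\nu_b}(\theta)\leq\sum_{\substack{n\leq E\\(n,s)\leq T}}\ \sum_{\substack{a\bmod n\\(a,n)=1}}\widehat{\nu_b}(\theta+a/n).$$

We sum this over $\theta$, and count how often a given fraction with denominator $s'\leq E^{i+1}$ arises as $\theta+a/n$. Since $n/(n,s)$ divides $s'$, there are at most $T\Delta$ choices of $n$. For fixed $n$, two choices of $\theta$, with denominators $s$ and $\tilde s$, differ by a fraction whose denominator divides $(n,s\tilde s)\leq T^2$. So there are at most $T^4$ choices of $\theta$. It follows that $S_{i+1}\geq US_i/(2T^5\Delta)\geq US_i/T^6$.

Thus $S_r\geq(U/T^6)^r$. Comparison with (\ref{Sr}) gives $U\ll T^6\vartheta^{-1}E^\gamma$, and hence $\Sigma_b\ll T^6\ll Z^\zeta$.
\end{proof}

\subsubsection{Proof of Lemma \ref{key}}
Give $\R^k$ the norm $|z|^2=\LL^2\sum(z_i/L_i)^2$. The functional $\phi(z)=\sum z_id_i$ has norm at most $N$, and $\phi(z)\in A$ for all $z\in\Z^k$ with $|z|\leq\LL$. Let $R=\rho(\Z^k\cap\ker\phi)$. Each element of $A$ equals $\phi(z)$ for some $z\in\Z^k$ with $|z|^2\leq k\LL^2$. Applying (\ref{rho}) to the corresponding fibers, we get $\LL^k\rho(\Z^k)\geq\rho_\LL(\Z^k)\geq e^{-\pi k}R|A|$. As $(e^\pi\LL B)^k=N^{o(1)}$, it follows that
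\begin{equation}\label{start}
B^kR/\rho(\Z^k)\leq\tfrac12N^{\tau-1}.
\end{equation}

Consider the pairs $(\Lambda,d)$ where $\Lambda$ is a subgroup of $\Z^k$, $\lambda(d)\leq N$ and $\phi(\Lambda)\subseteq\lambda(d)\Z$. Choose one that maximizes
$$\rho(\Lambda)\,\lambda(d)\,d^{-\kappa}B^{-\rk\Lambda}.$$
The maximum exists because the subgroups form a compact space under pointwise convergence, on which $\rho$ is continuous and the rank is lower semicontinuous. Let $\psi=\phi/\lambda(d)\in\Lambda^*$, let $\mu$ be the resulting Gaussian measure, and put
$$M=|\psi|\leq N/\lambda(d),\qquad H=2M\mu(0).$$

Comparing with the pair $(\Z^k,1)$ and using (\ref{start}), we have
\begin{equation}\label{mu0}
\mu(0)\leq R/\rho(\Lambda)\leq\tfrac12N^{\tau-1}\lambda(d)d^{-\kappa}.
\end{equation}
Lemma \ref{gauss}(ii) then gives
\begin{equation}\label{trivial}
1\leq g(q)\leq N^\tau d^{-\kappa}\qquad(q\leq N/\lambda(d)).
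\end{equation}
In particular $d^\kappa\leq N^\tau$, so $\lambda(d)\leq N^{2/3}$ by (\ref{params}), and $\mu(0)\leq1/2$. Since $1\leq\mu(0)(M+1)$, we have $M,H\geq1$. Now (\ref{mu0}) yields $1\leq d^\kappa H\leq N^{\tau-1}X^\ell\leq X^{\ell\tau}$, which proves the first two assertions in (\ref{sizes}). By (\ref{params}) it also gives
\begin{equation}\label{HM}
H^{4/\gamma-1}\leq H^{1/\tau}\leq X^\ell d^{-\ell}\leq M.
\end{equation}

We draw two further consequences of maximality. If $y\in\Lambda^*$ is nonzero, then $\rho(\Lambda\cap\ker y)\leq\rho(\Lambda)/B$. Lemma \ref{gauss}(ii), applied to the measure defined by $y$, shows that
\begin{equation}\label{long}
|y|\geq B-1\qquad(0\neq y\in\Lambda^*).
\end{equation}
Secondly,
\begin{equation}\label{global}
g(q)\leq q^\kappa\qquad(q\leq M).
\end{equation}
If $\lambda(dq)\leq N$, we compare with the pair $(\{z\in\Lambda:\lambda(q)\mid\psi(z)\},dq)$ to get $g(q)\leq g(\lambda(q))\leq q^\kappa$. Otherwise $(dq)^\kappa>N^{\kappa/\ell}\geq N^\tau$, and (\ref{trivial}) applies. It follows that $\psi$ is primitive in $\Lambda^*$: if $\psi\in p\Lambda^*$, then $p\leq M$ by (\ref{long}), while $g(p)=p$.

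Let $W$ be the least $q\leq M$ that maximizes $g(q)q^{-\gamma}$. By Lemma \ref{gauss}(ii) we have $W^\gamma\leq g(W)\leq H$, so $W\leq\sqrt M$ by (\ref{HM}). If $\ell=2$, then $\gamma=\kappa$ and $W=1$. For $q\leq\sqrt M$, Lemma \ref{gauss}(iv) and (\ref{global}) give
\begin{equation}\label{gw}
g(q)\leq g((q,W))\frac{g([q,W])}{g(W)}\leq(q,W)^\kappa\Big(\frac q{(q,W)}\Big)^\gamma\leq q_1^\kappa q_2^\gamma=:w(q).
\end{equation}

Now let $f$ satisfy (\ref{shape}), and insert that formula into
$$\sum_x\mu(x)f(x)=\int_\T\widehat\mu(\theta)\widehat f(\theta)\,d\theta.$$
Since $\widehat\mu\geq0$ has integral $H/(2M)$, the error term contributes $O(N^{-\eta})$.

Consider a reduced $a/q$ with $q\leq\sqrt B$, taking $a=0$ if $q=1$. By (\ref{omega}), only the points $\theta=a/q+\beta$ with $|\beta|\leq\LL^2/M$ matter. By (\ref{long}) and the primitivity of $\psi$, every element of $\Lambda^*+\theta\psi$ has length at least $(B-1)/q-\LL^2\geq\LL$, except for $\beta\psi$ when $q=1$. So by (\ref{dual}) and (\ref{tail}), the terms with $1<q\leq\sqrt B$ are negligible. Up to a negligible error, the term $q=1$ equals
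$$\frac M\LL\int_\R e(M\beta)\,e^{-\pi(1+\LL^{-2})M^2\beta^2}\,d\beta\gg\frac1\LL.$$

For the remaining terms, let $\omega_0(x)=e^{-\pi\LL^2x^2/M^2}$ and $\nu=\mu\omega_0$. By (\ref{omega}) we have $|\widehat\omega|\leq\widehat{\omega_0}$, so the term $a/q$ contributes at most $|G(a/q)|\,\widehat\nu(a/q)$. The function $\nu$ is a multiple of a Gaussian measure of width at most $M$, defined by the norm $|z|^2+\LL^2\psi(z)^2/M^2$. Since $\nu\leq\mu$, the bounds (\ref{HM}) and (\ref{gw}) show that Lemma \ref{farey} applies to $\nu$. Moreover $G(a/q)\ll\LL^{O(1)}q^{-\eta/2}/w(q)$. Summing dyadically, the terms with $q>\sqrt B$ contribute $\ll\LL^{O(1)}B^{-\eta/8}=o(1/\LL)$.

We conclude that $|\sum_x\mu(x)f(x)|\gg1/\LL$. On the other hand $f\ll N^{O(1)}$ by (\ref{shape}), and $\mu(\{x:\lambda(d)x\notin A\})$ is negligible by (\ref{tail}). The lemma follows. \qed

\section{Sparse Polynomials}

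Fix exponents $1=\ell_1<\cdots<\ell_t=\ell$, with sum $s\leq t\ell$. For $\ba\in\T^t$ and $y\in\Z$, write
$$P_{\ba}(v)=\sum_{i=1}^t\alpha_iv^{\ell_i},\qquad y\cdot\ba=(y^{\ell_1}\alpha_1,\dots,y^{\ell_t}\alpha_t),$$
so that $P_{\ba}(yv)=P_{y\cdot\ba}(v)$. We deduce Theorem \ref{main2} from Lemma \ref{key} and the following substitute for Weyl's inequality.

\begin{lemma}\label{bilinear}
Let $C_t=10^5t^4$ and let $\ell$ be large in terms of $t$. Let $C\geq1$ be fixed, let $V$ be large, and let $W_0\leq V$ be a positive integer. There is a set $\VV$ of at least $V(\log V)^{-O(1)}$ squarefree integers $v\asymp V$, all coprime to $W_0$, such that $F(\ba)=|\VV|^{-1}\sum_{v\in\VV}e(P_{\ba}(v))$ satisfies
$$\sum_{V/C\leq y\leq CV}|F(y\cdot\ba)|\ll V^{1-1/(2C_t\ell)}$$
whenever
\begin{equation}\label{minor}
q+V^{2\ell}\norm{q\alpha_t}\gg V^{1/2}\qquad\text{for all }q\in\N.
\end{equation}
\end{lemma}

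\subsection{Proof of Theorem \ref{main2}}
By Theorem \ref{main1} we may assume that $\ell$ is large in terms of $t$. Write $h(x)=h^*(ux+u_0)$, where $u\in\N$, $u_0\in\Z$, and $h^*\in\Q[x]$ has at most $t$ nonconstant terms. Increasing $t$ by one, we may assume that the degrees of these terms lie among $\ell_1,\dots,\ell_t$.

Let $\tau=1/(40C_t\ell^2)$. It suffices to show that a GAP as in Lemma \ref{key} does not avoid $h$. We take $d,W,M,H,X$ from that lemma, and $Y,\Omega,\sigma$ as in Section \ref{pfM1}. By (\ref{sizes}),
\begin{equation}\label{room2}
dW\leq X^{2\ell^2\tau}\leq X^{1/10},\qquad dH\leq X^{3\ell\tau}.
\end{equation}
Let $\VV$ be given by Lemma \ref{bilinear} with $V=X^{1/2}$ and $W_0=udW$. Put $n(m)=u(r_d+dm)+u_0$ and $\Sigma=\sum_{v\in\VV}1/v$, and define
$$f(x)=\frac1\Sigma\sum_{v\in\VV}\ \sum_{\substack{h_d(m)=x\\v\mid n(m)}}\sigma(m)\Omega(m),\qquad Q=X^{1/4}.$$
Again it suffices to verify (\ref{shape}).

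The condition $v\mid n(m)$ defines one residue class modulo $v$. Let $G_v(a/q)$ be the mean of $\sigma(m)e(ah_d(m)/q)$ on that class, and let $G=\Sigma^{-1}\sum_vG_v/v$. Since $\sum_{v\in\VV}(q,v)\ll q^\epsilon V$, Lemma \ref{sieve}(ii) shows that $G$ is as required. By (\ref{room2}) we may apply (\ref{poisson}) with $P=qvW'$ on the major arcs, which proves (\ref{shape}) there.

Now suppose that $\hgt(\theta)>Q$. Define $\Psi(n(m))=\sigma(m)\Omega(m)$, with $\Psi=0$ at all other integers. Then $\Psi$ is supported on integers $n\asymp X$, and
$$\widehat f(\theta)=\frac1\Sigma\sum_{y\asymp V}\sum_{v\in\VV}\Psi(yv)\,e\big(\theta h^*(yv)/\lambda(d)\big).$$
By Lemma \ref{sieve}(i) and (\ref{Ibound}), $\int_\T|\widehat\Psi|=\int_\T|\widehat{\sigma\Omega}|\ll N^{o(1)}M/Y$. We remove $\Psi$ by Fourier inversion, which changes only the linear coefficient of the phase. The leading coefficient is $\alpha_t=\theta b_1/(u^\ell\lambda(d))$, and for every $q$ we have
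$$V^{1/2}<\hgt(\theta)\leq qb_1+M\norm{qb_1\theta}\ll q+V^{2\ell}\norm{q\alpha_t}.$$
So Lemma \ref{bilinear} applies, and
$$\widehat f(\theta)\ll N^{o(1)}\frac MY\,V^{2-1/(2C_t\ell)}\ll N^{o(1)}Md\,X^{-10\ell\tau}.$$
By (\ref{room2}), this is $O(M/(HN^\eta))$ for small $\eta$. \qed

\subsection{Sums with Prime Power Denominators}
The proof of Lemma \ref{bilinear} rests on an estimate whose exponents do not involve $\ell$.

\begin{lemma}\label{post}
Let $D$ be a multiple of $8$ with $8t\leq D\leq\sqrt\ell$. Let $p$ be a prime, large in terms of $\ell$, with $p^\ell\leq U^{D/16}$. If $\bb\in\T^t$ satisfies $p\cdot\bb=0$ and has order $p^n>1$, then
$$\frac1U\sum_{v\leq U,\ p\nmid v}e(P_{\bb}(v))\ll p^{-n/(3t)}+U^{-1/(9D^2)}.$$
\end{lemma}

\begin{proof}
Write $P_{\bb}=\Pi/p^n$ with $\Pi(v)=\sum a_iv^{\ell_i}\in\Z[v]$. Some $a_i$ is coprime to $p$, and then $\ell_i\geq n$. Put $\Pi_j=\Pi^{(j)}/j!$, so that $v^j\Pi_j(v)=\sum_i\binom{\ell_i}ja_iv^{\ell_i}$. Let $1\leq j_0\leq n$. The vectors $\big(\binom{\ell_i}j\big)_{j_0\leq j<j_0+t}$ vanish for $\ell_i<j_0$. Those with $\ell_i\geq j_0$ are linearly independent modulo $p$ by Vandermonde's determinant, since $\binom xj/\binom x{j_0}$ is a polynomial of degree $j-j_0$. Therefore
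\begin{equation}\label{unit}
\text{if }p\nmid v,\text{ then }p\nmid\Pi_j(v)\text{ for some }j\text{ with }j_0\leq j<j_0+t.
\end{equation}

Suppose that $p^n\leq U^{1/2}$. With an error $O(U^{-1/2})$, we may replace the sum by a normalized complete sum over the units modulo $p^n$. For $n=1$ we apply Lemma \ref{hua}. For $n\geq2$ let $n'=\lfloor n/2\rfloor\geq n/3$. Replacing $v$ by $v+p^{n-n'}y$ and averaging over $y$, we bound the sum by the density of units $v$ with $p^{n'}\mid\Pi'(v)$. By (\ref{unit}) with $j_0=1$, the nonzero roots of $\Pi'$ modulo $p$ have multiplicity less than $t$. Factoring $\Pi'$ over $\overline{\Q}_p$, we see that each such $v$ lies within $p$-adic distance $p^{-n'/t}$ of a root of $\Pi'$. So the density is at most $\ell p^{-n'/t}$.

Suppose that $p^n>U^{1/2}$. Then $n>8\ell/D\geq D$, so $m=\lceil n/D\rceil\leq2n/D$ and $p^m\leq U^{1/8}$. Split the sum into progressions $v=v_0+p^my$ with $p\nmid v_0$, each of length $\gg U^{7/8}$. Modulo $1$, the phase is
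$$\sum_{j<D}\Pi_j(v_0)\,p^{mj-n}y^j.$$
By (\ref{unit}) with $j_0=D/4$, there is $j\in[D/4,3D/8]$ for which the coefficient of $y^j$ has denominator exactly $q=p^{n-mj}$. As $mj\leq3n/4$, we have $U^{1/8}\leq q\leq U^{D/16}$. Lemma \ref{weyl} now saves a factor $U^{1/(8D^2)-\epsilon}$ on each progression.
\end{proof}

\subsection{Proof of Lemma \ref{bilinear}}
Define
$$T_0=(16t)^3,\qquad T_j=T_{j-1}+\frac{T_{j-1}^{4/3}}{32\ell},$$
and let $J$ be least with $T_J\geq C_t\ell$. At most $1+32\ell\,2^{-i/3}$ terms of the sequence lie in $[2^i,2^{i+1})$. Since $\ell$ is large, it follows that $J\leq200\ell$, and also $T_J\leq2C_t\ell$. Put
$$\delta=V^{-1/T_J},\qquad V_j=\delta^{-T_j},\qquad R_0=V_0,\qquad R_j=V_j/V_{j-1}\quad(j\geq1).$$
Choose pairwise disjoint sets $\PP_j\subseteq(R_j/2,R_j]$, each consisting of $\gg R_j/\log V$ primes not dividing $W_0$. Let $\VV_j=\PP_0\cdots\PP_j$ be the product set, so that $\VV_j\subseteq[1,V_j]$ and $|\VV_j|\gg V_j(\log V)^{-j-1}$. Let $F_j(\ba)$ be the mean of $e(P_{\ba}(v))$ over $\VV_j$. We take $\VV=\VV_J$ and $F=F_J$. Note that
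\begin{equation}\label{rec}
F_j(\ba)=\frac1{|\PP_j|}\sum_{p\in\PP_j}F_{j-1}(p\cdot\ba).
\end{equation}

Let $m_j(z)$ be the measure of $\{\ba\in\T^t:|F_j(\ba)|\geq z\}$. We claim that, for $1\leq j\leq J$ and $z\geq2^{-J}\delta$,
\begin{equation}\label{step}
m_j(z)\leq|\PP_j|\,m_{j-1}\big(z|\PP_j|/2\big)+V^{o(1)}\delta^{-9t^2-3}R_j^{-s}\,m_{j-1}(z/2).
\end{equation}
The first term accounts for those $\ba$ with $|F_{j-1}(p\cdot\ba)|\geq z|\PP_j|/2$ for some $p\in\PP_j$. Consider any other $\ba$ with $|F_j(\ba)|\geq z$. Let $F_{j,p}$ be obtained by omitting the term $p$ from (\ref{rec}), which amounts to omitting the multiples of $p$ from $\VV_j$. For a proportion at least $z/2$ of the primes $p\in\PP_j$, we have
\begin{equation}\label{both}
|F_{j-1}(p\cdot\ba)|\geq z/2\qquad\text{and}\qquad|F_{j,p}(\ba)|\geq z/2.
\end{equation}

Fix $p$. The map $\ba\mapsto p\cdot\ba$ preserves measure, and its kernel has order $p^s$. Let $\mathcal E$ be the set of points in one coset of the kernel at which $|F_{j,p}|\geq z/2$. By Cauchy--Schwarz,
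$$\Big(\frac{z|\mathcal E|}2\Big)^2\leq\Big(\sum_{\ba\in\mathcal E}|F_{j,p}(\ba)|\Big)^2\leq\frac1{|\VV_j|}\sum_{\ba,\ba'\in\mathcal E}\Big|\sum_{v\leq V_j,\ p\nmid v}e(P_{\ba-\ba'}(v))\Big|.$$
At most $\delta^{-9t^2}$ elements of the kernel have order at most $\delta^{-9t}$. To all other differences we apply Lemma \ref{post}, with $U=V_j$ and $D=8\lfloor T_{j-1}^{1/3}/8\rfloor$. Its hypotheses hold because $16t\leq D\leq(C_t\ell)^{1/3}\leq\sqrt\ell$ and
$$p^\ell\leq V_{j-1}^{T_{j-1}^{1/3}/32}\leq V_j^{D/16}.$$
Since $T_j/(9D^2)\geq T_0^{1/3}/9\geq3$, the lemma bounds the inner sum by $O(\delta^3V_j)$. Hence
$$\delta^2|\mathcal E|^2\leq V^{o(1)}\big(\delta^{-9t^2}|\mathcal E|+\delta^3|\mathcal E|^2\big).$$
As $\delta$ is a fixed negative power of $V$, we get $|\mathcal E|\leq V^{o(1)}\delta^{-9t^2-2}$. The set of $\ba$ satisfying (\ref{both}) therefore has measure at most $V^{o(1)}\delta^{-9t^2-2}p^{-s}m_{j-1}(z/2)$. Averaging over $p$ and dividing by $z/2$ proves (\ref{step}).

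Trivially $m_0(z)\leq z^{-s-1}$ for all $z>0$. By (\ref{step}) and induction on $j$,
$$m_j(z)\leq V^{o(1)}z^{-s-1}\delta^{-(9t^2+3)j}(V_0/V_j)^s\qquad(z\geq2^{j-J}\delta).$$
Since $s+1+(9t^2+3)J+sT_0\leq10^4t^4\ell\leq T_J/10$, we conclude that
\begin{equation}\label{large}
m_J(\delta)\ll V^{-s+1/8}.
\end{equation}

It remains to show that few of the points $y\cdot\ba$ lie in this set. Let $Q_0=4(CV)^\ell$, and write $\alpha_t=a/q+\beta$ with $(a,q)=1$, $q\leq Q_0$ and $|\beta|\leq1/(qQ_0)$. We discard the $y$ with $(y,q)>V^{1/(4\ell)}$, whose number is at most $V^{1-1/(4\ell)+o(1)}\ll\delta V$.

Fix a remaining $y$, and suppose that $y'\in[V/C,CV]$ satisfies $\norm{\alpha_t(y^\ell-y'^\ell)}\leq1/(4Q_0)$. Since $|\beta(y^\ell-y'^\ell)|\leq1/(4q)$, this forces
$$y'^\ell\equiv y^\ell\pmod q,\qquad|\beta(y^\ell-y'^\ell)|\leq1/(4Q_0).$$
A unit has at most $2\ell$ roots of order $\ell$ modulo a prime power, so the congruence confines $y'$ to $\ll q^\epsilon(y^\ell,q)\leq q^\epsilon V^{1/4}$ classes modulo $q$. The inequality confines it to an interval of length $O(V/(1+V^{2\ell}|\beta|))$. By (\ref{minor}), there are at most $V^{3/4+o(1)}$ such $y'$.

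If $|F(y\cdot\ba)|\geq2\delta$, then $|F|\geq\delta$ on the box centered at $y\cdot\ba$ with side lengths $\delta V^{-\ell_i}/(\pi t)$. We have just shown that these boxes overlap at most $V^{3/4+o(1)}$ times. By (\ref{large}), their number is at most $V^{7/8+o(1)}\delta^{-t}\ll\delta V$. Hence $\sum_y|F(y\cdot\ba)|\ll\delta V\leq V^{1-1/(2C_t\ell)}$. \qed

\section{Some Remarks on Expected Bounds}

Theorems \ref{model}, \ref{lower} and \ref{main2} suggest that the correct bound, for every intersective polynomial of degree $\ell$ and every fixed dimension, is
\begin{equation}\label{conj}
|A|\ll N^{1-1/\ell^2+\epsilon}.
\end{equation}
Beyond dimension one, we have proved (\ref{conj}) only for $k=\ell=2$. For sparse polynomials our saving falls short by a factor depending on $t$, and for general polynomials by a factor of order $\ell$. The latter loss comes entirely from Lemma \ref{weyl}. If $\ell$ is a Weyl exponent, as conjectured, then Theorem \ref{M1} gives $|A|\ll N^{1-1/(2\ell^2)+\epsilon}$ for all intersective $h$.

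There is also an obstacle to removing the remaining factor of $2$. Take $h(x)=(2x+1)(3x+1)$, so that $24h(x)+1=(12x+5)^2$. Suppose that $p$ is a large prime, $p\nmid b$, and the Legendre symbol satisfies
$$\Big(\frac{b+y}p\Big)=-\Big(\frac bp\Big)\qquad\text{for }0<|y|\leq L,$$
where $L<p/2$. Choose $d_0\in[1,p)$ with $24bd_0\equiv1\pmod p$, and let $A\subseteq p\Z$ be the GAP (\ref{example}), with $N\asymp p^4$. Then $1+24yd_0$ is a quadratic nonresidue for $0<|y|\leq L$. So the three-dimensional GAP $A+\{yd_0:|y|\leq L\}\subseteq[-2N,2N]$ avoids $h$, and it has $\gg LN^{3/4}$ elements. Thus (\ref{conj}) in dimension three would imply $L\ll p^\epsilon$. Any exponent below $13/16$ would already improve on the bound $L\ll p^{1/4+\epsilon}$ that follows from Burgess's estimate \cite{Bur}.

\end{document}
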